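\documentclass{article}
\usepackage{amsmath, amssymb, amsthm, enumerate, mathrsfs, cite}
\usepackage[top=50pt,bottom=60pt,left=78pt,right=76pt]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\gL}{\mathrel{\mathscr{L}}}
\newcommand{\gR}{\mathrel{\mathscr{R}}}
\newcommand{\gH}{\mathrel{\mathscr{H}}}
\newcommand{\gD}{\mathrel{\mathscr{D}}}
\newcommand{\gJ}{\mathrel{\mathscr{J}}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\set}[2]{\{#1:#2\}}
\newcommand{\genset}[1]{\langle#1\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\begin{document}
\title{Computing finite semigroups with cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  East, Egri-Nagy, Mitchell, and P\'eresse reduced computation in a subsemigroup
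  of a finite regular semigroup to computation in groups. We give a short,
  self-contained proof of their result. In suitable coordinates, the $\gR$-,
  $\gL$-, and $\gD$-classes of the subsemigroup are the left, right, and double
  cosets of two subgroups of one group. This description and the Schreier
  generators of the subgroups come from the same multiplication rule. The size
  formulae, membership tests, and class representatives are then elementary
  facts about cosets. The proof does not use regularity.
\end{abstract}

\tableofcontents


\section{Introduction}

Let $U$ be a finite semigroup whose structure is known, such as the monoid of
all transformations of a finite set, and let $S$ be a subsemigroup given by
generators. One way to determine the size and Green's structure of $S$ is to
list its elements, as in the algorithm of Froidure and Pin \cite{FP}. Another is
to store each Green's class by means of an orbit and a group, and to leave most
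of the work to algorithms for groups.

The second method was developed for transformations by Lallement and McFadden
\cite{LM} and by Linton, Pfeiffer, Robertson, and Ru\v{s}kuc \cite{LPRR1,
LPRR2}, and for binary relations by Konieczny \cite{Kon}. The main result of
East, Egri-Nagy, Mitchell, and P\'eresse \cite{EEMP} is that it applies whenever
$U$ is regular. To $x\in S$ they attach two strongly connected components, in
the actions of $S$ on the $\gL$- and $\gR$-classes of $U$, and two stabiliser
groups with explicit generators. They show that these data determine the
elements and sizes of the four Green's classes of $x$ in $S$, membership in
these classes, the way they subdivide one another, and the Sch\"utzenberger
group. The precise statement and its proof occupy the nineteen numbered results
of \cite[Section 3]{EEMP}, which rest on Green's Lemma and on three results from
\cite{LPRR1}. We know of no other proof in this generality.

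Here we deduce the same conclusions from one statement, Theorem~\ref{thm-main},
whose proof needs only two short lemmas. Two choices account for the saving.
First, the groups are defined from the start as subgroups $A$ and $B$ of the
$\gH$-class of $x$ in $U$, under a product that needs no inverse of $x$ and
favours neither side. The isomorphisms and the embedding used in \cite{EEMP} to
compare the stabilisers become identity and inclusion maps, and every left-handed
statement is the exact dual of a right-handed one. Second, we describe the
classes of all elements in the relevant $\gH$-classes of $U$ at once, including
the elements outside $S$. This takes no more work than describing the
$\gR$-class of $x$. Once the $\gR$- and $\gL$-classes are known to be cosets,
the $\gH$- and $\gD$-classes are intersections and double cosets, and so the
separate arguments for them, which are the longest in \cite[Section 3]{EEMP},
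are not needed.

The ingredients are classical. Green's relations relative to a subsemigroup are
due to Wallace \cite{Wal}. The group structure on an $\gH$-class is that of
Sch\"utzenberger \cite{Sch}, which we write as the product of a local divisor;
see \cite{DK, CS} and \cite[Section 5.4]{BEMMR}. Our coordinates are modelled on
those of Rees \cite{Rees}, and the multiplication rule on Sch\"utzenberger's
monomial representation. Schreier generators for Sch\"utzenberger groups appear
in \cite{LPRR1, Rus} and \cite[Theorem 5.1]{CGR}. For transformations, the two
groups are already placed in a common symmetric group in \cite{LPRR1}. For $x$
regular in $U$, our product is the one in \cite[Proposition 3.9]{EEMP}, and the
double coset of the identity occurs in \cite[Proposition 3.19]{EEMP}. Our
contribution is the shorter derivation, together with the removal of the
regularity hypothesis. The algorithms are those of \cite{EEMP}, and we make no
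new claim about their running time.

Section~\ref{section-prerequisites} fixes notation. In
Section~\ref{section-main} we prove the theorem and recover the statements of
\cite{EEMP} from it. Section~\ref{section-classes} identifies the groups for the
standard choices of $U$. In Section~\ref{section-algorithms} we verify the
resulting algorithms, and Section~\ref{section-examples} contains two examples.


\section{Mathematical prerequisites}\label{section-prerequisites}

Throughout, $U$ is any finite semigroup and $S=\genset{X}$ is a subsemigroup. We
adjoin a new identity $1$ to $U$, and put $U^1=U\cup\{1\}$ and $S^1=S\cup\{1\}$.
By finiteness, every element of $U^1$ has an idempotent positive power.

For $y,z\in U$, write $y\gR^S z$ if $yS^1=zS^1$, and $y\gL^S z$ if $S^1y=S^1z$.
Let $\gH^S$ be the intersection of these equivalences, and let $\gD^S$ be the
least equivalence containing both. The classes of $y$ are denoted by $R_y^S$,
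$L_y^S$, $H_y^S$, and $D_y^S$. If $y\in S$, they lie in $S$ and are the usual
Green's classes of $y$ in $S$. \emph{Symbols without a superscript refer to
Green's relations of $U$.} Clearly ${\gR^S}\subseteq{\gR}$ and
${\gL^S}\subseteq{\gL}$. The relations $\gR^S$ and $\gR$ are left congruences on
$U$, while $\gL^S$ and $\gL$ are right congruences. Since $L_y\subseteq U^1y$,
for $s,t\in U^1$ we have
\begin{equation}\label{eq-agree}
  ys=yt\quad\Longrightarrow\quad zs=zt\ \text{ for all } z\in L_y.
\end{equation}

The monoid $S^1$ acts on the $\gL$-classes of $U$ by $L_y\cdot s=L_{ys}$, and on
the $\gR$-classes by $s\cdot R_y=R_{sy}$. In either action, we write $\sim$
between two classes when each can be sent to the other. The equivalence classes
of $\sim$ are the \textit{strongly connected components}, or \textit{components}
for short.


\section{From Green's classes to cosets}\label{section-main}

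\subsection{Translations between Green's classes}

The first lemma combines Green's Lemma \cite{Green} with the usual proof that
finite semigroups are stable.

\begin{lem}[cf.\ Lemma 2.2 in \cite{LPRR1}]\label{lem-translate}
  Let $y\in U$ and $s\in S^1$ satisfy $L_{ys}\sim L_y$. Then there is
  $\ov{s}\in S^1$ such that right multiplication by $s$ and by $\ov{s}$ are
  mutually inverse bijections between $L_y$ and $L_{ys}$. In particular,
  $zs\gR^S z$ for all $z\in L_y$.
\end{lem}
\begin{proof}
  There is $t\in S^1$ with $yst\gL y$, and so $y=pyst$ for some $p\in U^1$.
  Choose $k\geq 1$ such that $(st)^k$ is idempotent. Iterating gives
  $y=p^ky(st)^k$, whence $y(st)^k=y$. Thus $\ov{s}=t(st)^{k-1}$ satisfies
  $ys\ov{s}=y$ and $(ys)\ov{s}s=ys$. Since $\gL$ is a right congruence, the two
  multiplications map $L_y$ into $L_{ys}$ and back, and by \eqref{eq-agree} they
  are mutually inverse.
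\end{proof}


\subsection{One group and two subgroups}

For the rest of this section, fix any $x\in U$, and put
$$G=H_x,\qquad A=G\cap S^1x,\qquad B=G\cap xS^1.$$
Given $g,h\in G$, write $g=px$ and $h=xq$ with $p,q\in U^1$, and define
$$g*h=pxq=gq=ph.$$
The last two expressions show that this depends on neither $p$ nor $q$.
Juxtaposition of elements will always mean their product in $U^1$.

\begin{lem}[cf.\ \cite{Sch, CS}]\label{lem-group}
  Under $*$, the set $G$ is a group with identity $x$, and $A$ and $B$ are
  subgroups.
\end{lem}
\begin{proof}
  With the notation above, $gq\gL xq=h$ and $ph\gR px=g$, and so $g*h\in G$.
  Clearly $x$ is an identity, and $(g*f)*h=pfq=g*(f*h)$ for $f\in G$. If
  $p'\in U^1$ satisfies $p'g=x$, then $p'(g*h)=xq=h$. Hence $G$ is a finite left
  cancellative monoid, and so a group. The subsets $A$ and $B$ contain $x$, and
  are closed under $*$ because $(sx)*(tx)=stx$ and $(xs)*(xt)=xst$ whenever the
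  factors lie in $G$.
\end{proof}

Reversing the multiplication of $U$ reverses $*$ and exchanges $A$ with $B$. We
may therefore argue by duality.


\subsection{Green's classes in coordinates}

Let $\set{R_i}{i\in I}$ be the component of $R_1=R_x$, and let
$\set{L_j}{j\in J}$ be the component of $L_1=L_x$, each listed without
repetition. Choose any $u_i,v_j\in S^1$ with
$$u_i\cdot R_1=R_i\qquad\text{and}\qquad L_1\cdot v_j=L_j,$$
and let $\ov{u_i},\ov{v_j}\in S^1$ induce the inverse translations, as in
Lemma~\ref{lem-translate} and its dual. For $g\in G$, put
$$[i,g,j]=u_igv_j.$$
A set in place of a coordinate means that the coordinate ranges over that set.

\begin{thm}\label{thm-main}
  Let $U$ be a finite semigroup, let $S=\genset{X}$ be a subsemigroup, and let
  $x\in U$. With the notation above:
  \begin{enumerate}[\rm (a)]
    \item for each $i\in I$ and $j\in J$, the map $g\mapsto[i,g,j]$ is a
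      bijection from $G$ to $R_i\cap L_j$;
    \item the classes of $y=[i,g,j]$ are
      \begin{align*}
        R_y^S&=[i,\ g*B,\ J], & H_y^S&=[i,\ (A*g)\cap(g*B),\ j],\\
        L_y^S&=[I,\ A*g,\ j], & D_y^S&=[I,\ A*g*B,\ J];
      \end{align*}
    \item $B$ is generated by the elements $xv_jt\ov{v_k}$ with $t\in X$,
      $j,k\in J$, and $L_j\cdot t=L_k$; and $A$ is generated by the elements
      $\ov{u_k}tu_ix$ with $t\in X$, $i,k\in I$, and $t\cdot R_i=R_k$.
  \end{enumerate}
\end{thm}
\begin{proof}
  \textbf{(a).} By Lemma~\ref{lem-translate}, right multiplication by $v_j$ is a
  bijection from $L_1$ to $L_j$ that keeps each element in its $\gR$-class. So
  it maps $R_i\cap L_1$ bijectively to $R_i\cap L_j$. Dually, left
  multiplication by $u_i$ maps $G=R_1\cap L_1$ bijectively to $R_i\cap L_1$.
  \smallskip

  \textbf{(b).} Suppose that $s\in S^1$ and $L_j\cdot s=L_k$, where $k\in J$.
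  The element $xv_js\ov{v_k}$ lies in $L_1$, hence in $R_1$ by
  Lemma~\ref{lem-translate}, and hence in $B$. Since $\ov{v_k}v_k$ fixes
  $gv_js\in L_k$, we obtain the multiplication rule
  \begin{equation}\label{eq-rule}
    [i,g,j]\,s=u_i\,gv_js\ov{v_k}\,v_k=[i,\ g*(xv_js\ov{v_k}),\ k].
  \end{equation}
  Conversely, given any $k\in J$ and $b\in B$, write $b=xw$ with $w\in S^1$.
  Then
  \begin{equation}\label{eq-reach}
    [i,g,j]\,\ov{v_j}wv_k=u_i\,gw\,v_k=[i,\ g*b,\ k].
  \end{equation}
  If $ys\gR^S y$, then $L_j\cdot s\sim L_j$, and so $ys\in[i,g*B,J]$ by
  \eqref{eq-rule}. Since $B$ is a group, \eqref{eq-reach} shows that any two
  elements of $[i,g*B,J]$ are $\gR^S$-related. This proves the formula for
  $R_y^S$. The formula for $L_y^S$ is its dual, and intersecting gives $H_y^S$.

  It follows that $[I,A*g*B,J]$ is a union of $\gR^S$-classes and also of
  $\gL^S$-classes. It is a single $\gD^S$-class, because
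  $y\gL^S[k,a*g,j]\gR^S[k,a*g*b,l]$ for all $k\in I$, $l\in J$, $a\in A$, and
  $b\in B$.
  \smallskip

  \textbf{(c).} We have just seen that the proposed generators of $B$ lie in
  $B$. Let $b\in B$. By \eqref{eq-reach}, $[1,b,1]=[1,x,1]\,t_1\cdots t_r$ for
  some $r\geq0$ and $t_1,\ldots,t_r\in X$. The classes $L_1\cdot t_1\cdots t_l$
  lie on a closed path through $L_1$, and so in its component. We may therefore
  apply \eqref{eq-rule} one letter at a time. Each application multiplies the
  middle coordinate by a proposed generator, and so $b$ is the product of these
  generators, by (a). The statement about $A$ is dual.
\end{proof}

\begin{cor}\label{cor-classes}
  For every choice of the $u_i$ and $v_j$:
  \begin{enumerate}[\rm (a)]
    \item $R_x^S\cap L_1=B$, and $R_x^S$ is the disjoint union of the sets
      $Bv_j\subseteq L_j$, so that $|R_x^S|=|B|\,|J|$;
    \item $L_x^S\cap R_1=A$, and $L_x^S$ is the disjoint union of the sets
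      $u_iA\subseteq R_i$, so that $|L_x^S|=|I|\,|A|$;
    \item $H_x^S=A\cap B$ and $D_x^S\cap G=A*B$, and
      $|D_x^S|=|I|\,|J|\,|A|\,|B|/|A\cap B|$.
  \end{enumerate}
\end{cor}
\begin{proof}
  Part (c) and the first equalities in (a) and (b) do not involve the $u_i$ or
  $v_j$. To obtain them, apply the theorem with $u_1=v_1=1$, so that
  $[1,g,1]=g$. For the rest of (a), take $u_1=1$. Then $x\gR^S xv_1=[1,x,1]$,
  and so $R_x^S=[1,B,J]$. The rest of (b) is dual.
\end{proof}


\subsection{Membership in a class}

By Theorem~\ref{thm-main}, the four classes of $x$ are contained in the union of
the sets $R_i\cap L_j$. So only elements of these sets need to be tested.

\begin{cor}\label{cor-membership}
  Let $y\in R_i\cap L_j$, and let $u,v\in S^1$ be any elements with
  $u\cdot R_i=R_1$ and $L_j\cdot v=L_1$. Then:
  \begin{enumerate}[\rm (a)]
    \item $y\gR^S x$ if and only if $i=1$ and $yv\in B$;
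    \item $y\gL^S x$ if and only if $j=1$ and $uy\in A$;
    \item $y\gD^S x$ if and only if $uyv\in A*B$.
  \end{enumerate}
\end{cor}
\begin{proof}
  Lemma~\ref{lem-translate} and its dual give $y\gR^S yv\in R_i\cap L_1$,
  $y\gL^S uy\in R_1\cap L_j$, and $yv\gL^S uyv\in G$. Now apply
  Corollary~\ref{cor-classes}.
\end{proof}

By \eqref{eq-agree}, any $w\in U^1$ with $xv_jw=x$ acts on $L_j$ exactly as
$\ov{v_j}$ does. Such a $w$ can therefore replace $v$ here, and $\ov{v_j}$ in
Theorem~\ref{thm-main}(c), even if $w\notin S^1$.


\subsection{Representatives of classes}

\begin{cor}\label{cor-reps}
  Let $C$ be a transversal of the left cosets of $A\cap B$ in $A$, and let $C'$
  be a transversal of the right cosets of $A\cap B$ in $B$. Then:
  \begin{enumerate}[\rm (a)]
    \item the elements $u_ic$, for $i\in I$ and $c\in C$, represent each
      $\gR^S$-class in $D_x^S$, and each $\gH^S$-class in $L_x^S$, exactly once;
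    \item the elements $cv_j$, for $c\in C'$ and $j\in J$, represent each
      $\gL^S$-class in $D_x^S$, and each $\gH^S$-class in $R_x^S$, exactly once.
  \end{enumerate}
\end{cor}
\begin{proof}
  For (a), take $v_1=1$. By Corollary~\ref{cor-classes}(b), $L_x^S=[I,A,1]$, and
  this set contains $u_ic=[i,c,1]$. Hence the $\gR^S$-classes in
  $D_x^S=[I,A*B,J]$ are the sets $[i,a*B,J]$ with $a\in A$, and their
  intersections with $L_x^S$ are the $\gH^S$-classes in $L_x^S$. Two elements of
  $A$ lie in the same left coset of $B$ precisely when they lie in the same left
  coset of $A\cap B$. This proves (a), and (b) is dual.
\end{proof}


\subsection{Stabilisers and regular elements}

It remains to express these results in the language of \cite{EEMP}. For
$Y\subseteq U$, let $S_Y$ be the group of permutations $s|_Y:z\mapsto zs$ of $Y$
induced by those $s\in S^1$ with $Ys=Y$. We regard it as a subgroup of $\sym(U)$
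fixing all points outside $Y$. The group ${}_YS$ of left translations is defined
dually. When $Y$ is an $\gH^S$-class, $S_Y$ is its \textit{Sch\"utzenberger
group}.

\begin{prop}\label{prop-stabilisers}
  The following statements and their duals hold:
  \begin{enumerate}[\rm (a)]
    \item $s|_{L_x}\mapsto xs$ is an isomorphism from $U_{L_x}$ to $G$ that
      takes $S_{L_x}$ onto $B$;
    \item the Sch\"utzenberger group of $H_x^S$ is isomorphic to $A\cap B$;
    \item if $L_y\sim L_x$, then $S_{L_y}$ and $S_{L_x}$ are conjugate in
      $\sym(U)$, and $|R_y^S|=|R_x^S|$;
    \item if $xx'x=x$ with $x'\in U$, then $g*h=gx'h$ for all $g,h\in G$; if
      also $x,x'\in S$, then $A=B=H_x^S$.
  \end{enumerate}
\end{prop}
\begin{proof}
  \textbf{(a).} By Lemma~\ref{lem-translate} with $U$ in place of $S$, an
  element $s\in U^1$ satisfies $L_xs=L_x$ if and only if $xs\in G$. So the map
  takes $U_{L_x}$ onto $G$ and $S_{L_x}$ onto $B$. It is injective by
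  \eqref{eq-agree}, and $(xs)*(xt)=xst$.
  \smallskip

  \textbf{(b).} Let $H=H_x^S=A\cap B$ and $s\in S^1$. If $Hs=H$, then $xs\in H$.
  If $xs\in H$, then $s$ acts on $H$ as the permutation $h\mapsto h*(xs)$. Since
  $H\subseteq xS^1$, the group $S_H$ is the right regular representation of $H$.
  \smallskip

  \textbf{(c).} Let $L_y=L_j$. If $L_1s=L_1$, then $L_j\ov{v_j}sv_j=L_j$, and if
  $L_jt=L_j$, then $L_1v_jt\ov{v_j}=L_1$. So any permutation of $U$ extending
  the bijection $z\mapsto zv_j$ from $L_1$ to $L_j$ conjugates $S_{L_1}$ to
  $S_{L_j}$. By (a) and Corollary~\ref{cor-classes}(a), applied at $y$ and at
  $x$, we have $|R_y^S|=|S_{L_y}|\,|J|=|S_{L_x}|\,|J|=|R_x^S|$.
  \smallskip

  \textbf{(d).} The first claim is the identity $(px)x'(xq)=pxq$. If
  $x,x'\in S$, then $A,B\subseteq G\cap S$, and every $g\in G\cap S$ satisfies
  $g=(gx')x=x(x'g)\in A\cap B$.
\end{proof}

In \cite{EEMP}, $x$ lies in $S$ and $xx'x=x$ for some $x'\in U$. There
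$(s)\mu_x$ denotes the image of $s|_{L_x}$ in an arbitrary faithful
representation of $U_{L_x}$, and $S_x$ denotes the image of $S_{L_x}$. The duals
are $\nu_x$ and ${}_xS$. Identifying the represented groups with $G$ by
Proposition~\ref{prop-stabilisers}(a), and using part (d), we get
$$(s)\mu_x=xs,\qquad (s)\nu_x=sx,\qquad S_x=B,\qquad {}_xS=A,\qquad
(x'g)\mu_x=g=(gx')\nu_x\quad(g\in G).$$
Thus the maps $\phi:(s)\mu_x\mapsto xs$ and $\phi:(s)\nu_x\mapsto sx$ of
\cite{EEMP} are the identity maps of $B$ and $A$, and
$\Psi:(s)\nu_x\mapsto(x'sx)\mu_x$ is the inclusion of $A$ in $G$. After these
substitutions, each statement on the left below is contained in those on the
right. Numbers refer to the arXiv version of \cite{EEMP}.

\begin{center}
  \small
  \begin{tabular}{l|l|l}
    Subject & In \cite{EEMP} & Here\\\hline
    Schreier generators of $S_x$, ${}_xS$ & 2.3(c), for $\gL$- and $\gR$-classes
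      & \ref{thm-main}(c)\\
    Structure of $\gR^S$- and $\gL^S$-classes & 3.7, 3.9, 3.10, 3.18
      & \ref{cor-classes}(a),(b), \ref{prop-stabilisers}(a),(d)\\
    $\gH^S$-classes and their groups & 3.11, 3.12
      & \ref{cor-classes}(c), \ref{prop-stabilisers}(b),(d)\\
    Sizes and conjugacy & 3.13, 3.14
      & \ref{cor-classes}(a),(b), \ref{prop-stabilisers}(c)\\
    Membership & 3.15, 3.16, 3.17, 3.20
      & \ref{cor-membership} and the remark after it\\
    The set $D_x^S\cap H_x$ & 3.19 & \ref{cor-classes}(c)\\
    Representatives & 3.21, 3.22 & \ref{cor-reps}
  \end{tabular}
\end{center}

The four remaining results of \cite[Section 3]{EEMP} are auxiliary. Their roles
are played here by \eqref{eq-agree} and Lemma~\ref{lem-translate}.


\section{Specific classes of semigroups}\label{section-classes}

Suppose that $xx'x=x$, and let $e=x'x$. Then $x'\cdot R_x=R_e$ and
$x\cdot R_e=R_x$. By the dual of Lemma~\ref{lem-translate}, with $U$ in place of
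$S$, the map $g\mapsto x'g$ is a bijection from $G$ to $H_e$. Since
$x'(g*h)=(x'g)(x'h)$, it is an isomorphism from $G$ to the maximal subgroup
$H_e$ of $U$.

Faithful representations of $A$ and $B$ therefore need no separate construction
for the families treated in \cite{EEMP}. They are supplied by the standard
descriptions of Green's relations and maximal subgroups, which we recall from
\cite{How, Okn, Wil, FL}. For a partition $x$, we write $x^{\top}$ for its
reflection.

\begin{center}
  \small
  \begin{tabular}{l|l|l|l}
    $U$ & Label of $L_x$ & Label of $R_x$ & $G\cong H_e$\\\hline
    Full transformation monoid & image & kernel & symmetric group on the image\\
    Symmetric inverse monoid & image & domain & symmetric group on the image\\
    Matrices over a finite field & row space & column space
      & $\mathrm{GL}$ of the row space\\
    Partition monoid & $x^{\top}x$ & $xx^{\top}$
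      & symmetric group on the transverse blocks\\
    Regular Rees $0$-matrix semigroup & column index & row index
      & the underlying group
  \end{tabular}
\end{center}

In the last row $x\neq0$; the zero forms a class by itself and has a trivial
group.


\section{Algorithms}\label{section-algorithms}

We now check that Theorem~\ref{thm-main} yields each of the computations
announced in \cite{EEMP}. The procedures are those of \cite[Section 5]{EEMP},
and they store the same orbits and groups.

\subsection{Assumptions}

As in \cite{EEMP}, we suppose that we can multiply in $U$ and compute labels for
its $\gL$- and $\gR$-classes. For each $\gL$-class $L$ we fix a faithful
representation of $U_L$. Given $y\in L$ and $g\in H_y$, we must be able to find,
in this representation, the unique element of $U_L$ taking $y$ to $g$. By
Proposition~\ref{prop-stabilisers}(a), questions about $A$ and $B$ then become
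questions about subgroups of a concrete group.

The proof of Lemma~\ref{lem-translate} gives each $\ov{v_j}$ as a word in $X$.
When no word is required, any of the substitutes described after
Corollary~\ref{cor-membership} will do. Nothing below requires $U$ to be
regular, although the cost of the assumed operations depends on $U$.

\subsection{Individual Green's classes}

Let $x\in S$. Applying the generators repeatedly to $L_x$ produces a directed
graph. Its strongly connected component at $L_x$ gives the $L_j$, and a spanning
tree of that component gives the $v_j$. The $R_i$ and $u_i$ are found dually.
Theorem~\ref{thm-main}(c) now supplies generators for $A$ and $B$, and
Corollaries~\ref{cor-classes}, \ref{cor-membership}, and~\ref{cor-reps} give the
elements, sizes, membership tests, and subclasses of the four classes of $x$.
Note that $g\in A*B$ if and only if $g*c\in A$ for some $c$ in a transversal of
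the left cosets of $A\cap B$ in $B$. No other Green's class of $S$ has to be
computed.

The idempotents of $R_x^S$ are exactly the idempotents of $U$ in the sets
$R_1\cap L_j$. Indeed, $R_x^S$ is contained in the union of these sets. If
$e\in R_1\cap L_j$ is idempotent, then $y=xv_j\in R_x^S$ lies in the finite
subgroup $H_e$ of $U$. So $e$ is a positive power of $y$ and $ey=y$, which gives
$e\gR^S y$. This also decides whether $x$ is regular in $S$, since that holds
precisely when $R_x^S$ contains an idempotent.

\subsection{The whole semigroup}

\subsubsection*{Size, membership, and idempotents}

Find the classes $L_y$ with $y\in S$ by applying the generators repeatedly to
the $L_t$ with $t\in X$. In each component choose a base class $L=L_1$, and
compute the $v_j$ and the single group $S_L$. To \textit{normalise} $y\in L_j$
is to replace it by the $\gR^S$-related element $y\ov{v_j}\in L$. Elements whose
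$\gL$-classes lie in different components are not $\gR^S$-related. By
Corollary~\ref{cor-classes}(a) and Proposition~\ref{prop-stabilisers}(a),
elements $y,z\in L$ are $\gR^S$-related if and only if $R_y=R_z$ and the element
of $U_L$ taking $y$ to $z$ lies in $S_L$.

Form a list $\mathfrak{R}$ by normalising first the generators, and then each
product $ty$ with $t\in X$ and $y$ already listed. Keep an element only if it is
not $\gR^S$-related to an earlier one. Since $\gR^S$ is a left congruence,
induction on word length shows that the final list represents each $\gR^S$-class
of $S$ exactly once. Therefore
$$|S|=\sum_{y\in\mathfrak{R}}|S_{L_y}|\cdot|\set{L}{L\sim L_y}|,$$
and $z\in U$ lies in $S$ if and only if it is $\gR^S$-related to a member of
$\mathfrak{R}$. Applying the previous subsection to the members of
$\mathfrak{R}$ finds all idempotents and tests whether $S$ is regular.

\subsubsection*{Factorisation}

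Each member of $\mathfrak{R}$ has the form $t\ov{v_j}$ or $ty\ov{v_j}$, with
$t\in X$ and $y$ listed earlier, and so it comes with a word in $X$. Given
$z\in S$, find $x\in\mathfrak{R}$ with $z\gR^S x$, and let $z\in L_j$. Factorise
$z\ov{v_j}\in B$ as a product $(xs_1)*\cdots*(xs_r)$ of the generators in
Theorem~\ref{thm-main}(c), replacing inverses by positive powers. Each $s_l$ is
a known word, and $z=xs_1\cdots s_rv_j$.

\subsubsection*{The $\gD$-classes and their order}

We use the standard fact that ${\gD}={\gJ}$ in a finite semigroup \cite{How}:
elements $y,z\in S$ are $\gD^S$-related if and only if $S^1yS^1=S^1zS^1$. The
enumeration above produces a graph on $\mathfrak{R}$, with an edge from $y$ to
the representative of $ty$ for each $t\in X$. Mutually reachable vertices
generate the same ideal. Conversely, by Corollary~\ref{cor-reps}, every
$\gR^S$-class in $D_y^S$ meets $S^1y$, and so is reachable from $y$. Thus the
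strongly connected components of this graph give the $\gD^S$-classes of $S$.
Corollary~\ref{cor-reps} then gives their $\gL^S$- and $\gH^S$-classes.

For each $\gD^S$-class $D$ of $S$ and each $t\in X$, draw edges from $D$ to
$D_{ty}^S$ and $D_{zt}^S$, where $y$ and $z$ run through representatives of the
$\gR^S$- and $\gL^S$-classes in $D$, respectively. By the congruence properties,
letting $y$ and $z$ run through all of $D$ would give the same edges.
Multiplying by one generator at a time, we see that $D'$ is reachable from $D$
if and only if $D'\subseteq S^1DS^1$. This is the partial order of the
$\gD^S$-classes.

\subsubsection*{Adding generators}

Let $T=\genset{X\cup Y}$ with $Y\subseteq U$. Extend the graph of $\gL$-classes,
and recompute its components and groups. Then run the enumeration for $T$
starting from $\mathfrak{R}\cup Y$. Since ${\gR^S}\subseteq{\gR^T}$, the
$\gR^T$-class of every generator is represented at the start, and the edges
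already found on $\mathfrak{R}$ remain valid. The old representatives therefore
need to be multiplied only by the elements of $Y$.


\section{Examples}\label{section-examples}

\subsection*{A $\gD$-class that is not a subgroup of $G$}

Let $U$ be the symmetric inverse monoid on $\{1,\ldots,6\}$, with maps composed
from left to right. Let $x$ send $1,2,3$ to $4,5,6$, respectively. Let
$s=(1\ 2)(3)$ have domain $\{1,2,3\}$, let $t=(4)(5\ 6)$ have domain
$\{4,5,6\}$, and put $S=\genset{x,s,t}$. The products $x^2$, $xs$, and $tx$ are
empty, and so $|I|=|J|=1$. Identifying $G$ with $\sym(\{4,5,6\})$ by
$g\mapsto x^{-1}g$, Theorem~\ref{thm-main}(c) gives $A=\genset{(4\ 5)}$ and
$B=\genset{(5\ 6)}$. Hence
$$D_x^S=A*B=\{x,\ sx,\ xt,\ sxt\},$$
with two $\gR^S$-classes, two $\gL^S$-classes, and trivial $\gH^S$-classes.

\subsection*{An element that is not regular in $U$}

Let $U$ be the integers modulo $16$ under multiplication, let $S=\genset{2,3}$,
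and let $x=2$. There is no $x'\in U$ with $xx'x=x$. Nevertheless
$G=\{2,6,10,14\}$ is a group under $(2p)*(2q)=2pq$, isomorphic to the group of
units modulo $8$. Here $|I|=|J|=1$ and $A=B=\{2,6\}$. The two cosets are the
classes $D_2^S=\{2,6\}$ and $D_{10}^S=\{10,14\}$, and only the first lies in
$S$.


\end{document}
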